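\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ \textsc{Step #1}: #2\par\nopagebreak}
\newcommand{\topic}[1]{\medskip\noindent$\diamond$ \textbf{#1}\par\nopagebreak}

\title[Phase transition for the Holme--Newman model]{Phase transition for the Holme--Newman model on co-evolutionary networks of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

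\begin{document}

\begin{abstract}
In the model of Holme and Newman (2006), each of $N$ agents either copies the opinion of a neighbor or redirects one of its edges to a like-minded agent, and the number of opinions is proportional to $N$. Simulations predict a transition from a phase of small communities to a phase with a giant community. We prove that both phases exist when the mean degree $L$ exceeds a fixed power of $\log N$. Let $\nu/L$ be the ratio of voting to rewiring. For $\nu<1$, a typical agent ends in a community of bounded size. For $\nu$ above an absolute constant, most agents end in communities with more than $L^{1/3}$ members. For $\nu\geq(\log N)^5$, a single opinion takes the whole network. The fragmentation threshold is thus determined up to a constant factor. Following the path-dependent approach to co-evolutionary networks of Cabrera-Nyst and Poyato, we solve the edge dynamics along the trajectories of the agents, which exhibits the network as an average of orthogonal projections. The main difficulty is that communities which break off never return. We control these losses through the partition function of an Ising model whose spins are the opinions.
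\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

People who are connected tend to agree, both because they influence each other and because they choose contacts who already agree with them. Holme and Newman \cite{HN} proposed a one-parameter model of the competition between these two effects, which has become a standard example of a network that evolves together with the states of its nodes.

The state consists of a multigraph on $N$ vertices, with loops allowed and with mean degree $L$, and of an opinion $\sigma_u$ for each vertex $u$. The \emph{class}, or community, of $u$ is $A_u=\{v:\sigma_v=\sigma_u\}$. We regard each edge as a pair of half-edges. Every vertex $u$ of positive degree makes two kinds of moves, each of which starts by choosing uniformly a half-edge at $u$:
\begin{equation}\label{eq:model}
\begin{aligned}
&\text{at rate $L$, the opposite half-edge is moved to a uniform vertex of $A_u$;}\\
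&\text{at rate $\nu$, $u$ adopts the opinion found at the opposite half-edge.}
\end{aligned}
\end{equation}
We call these moves \emph{rewirings} and \emph{votes}. A vote that changes an opinion is a \emph{flip}. The sequence of moves is the chain of \cite{HN}, with neighbors counted with multiplicity and with rewiring probability
\[
\phi=\frac{L}{L+\nu}.
\]
Opinions stop changing at the first time $\tau$ at which no edge joins two different classes. The classes at that time are the \emph{final communities}.

Holme and Newman started from a random graph, with opinions drawn uniformly from $N/\gamma$ possibilities for a fixed $\gamma$. On the basis of simulations, they predicted that all final communities are small when $\phi$ is large and that a giant community forms when $\phi$ is small. We prove this prediction for networks of at least polylogarithmic degree.

\subsection{Review of previous literature}\leavevmode

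\topic{Two opinions.}
Durrett et al.\ \cite{D} studied, by simulation and approximation, a version with two opinions in which a discordant edge is updated at each step. Basu and Sly \cite{BS} proved that this version has a phase transition on the dense graph $G(N,1/2)$, at voting probabilities of order $1/N$. Basak, Durrett and Zhang \cite{BDZ} extended the results on rapid disconnection to $L=N^a$, for rewiring to arbitrary vertices. Further rigorous results for two opinions concern rewiring that ignores the opinions \cite{ABHHQ}, dense graphs whose edges switch on and off \cite{AHR,BBHM}, and deletion of discordant edges \cite{EHS}.

\topic{Many opinions.}
The prediction of \cite{HN} is recalled in the introductions of \cite{BS,BDZ}, and a variant with several opinions is studied non-rigorously in \cite{SMD}. We know of no proof of the transition for a number of opinions proportional to $N$, in any range of degrees. When there are two opinions of positive density, a rewired edge lands at a random point of a macroscopic set, and this keeps the graph well mixed. In \eqref{eq:model} it lands in a set that initially has bounded size. Moreover, a union of classes that loses its last boundary edge is cut off forever, so even a very slow leak could consume the whole network.

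\topic{Path-dependent descriptions of adaptive networks.}
Cabrera-Nyst and Poyato \cite{CP} obtain the mean-field limit of diffusions on co-evolutionary networks by solving the equation of each edge along the trajectories of its endpoints. The network then becomes a functional of the past of the agents. See \cite{GKX} for an earlier use of this device with affine edge dynamics, and \cite{FZ} for noisy edges. We borrow this idea. The limit theorems of these papers do not apply here, since they concern bounded time intervals and interactions of mean-field strength. We therefore keep $N$ finite, and we compare the network with its path-dependent representation in operator norm, in place of the probability-graphon topology of \cite{CP}.

\subsection{Our main result}

Throughout, $\ell=\log N$ and $\delta=\ell^{-15}$. Let $Lw(u,v)$ be the number of half-edges at $u$ whose opposite half-edge is at $v$. Thus $w$ is a symmetric matrix, and $k_u=\sum_vw(u,v)$ is the degree of $u$ divided by $L$. Let $J$ be the matrix with all entries $1/N$.

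\begin{assumption}[On the mean degree]\label{ass:degree}
$\ell^{150}\leq L\leq N$.
\end{assumption}

\begin{assumption}[On the initial network]\label{ass:graph}
The initial graph is simple, $\max_u|k_u(0)-1|\leq\delta/4$, and $\|w_0-J\|\leq\delta$ in operator norm.
\end{assumption}

By Chernoff's bound and Theorem \ref{thm:freedman}, the Erd\H{o}s--R\'enyi graph $G(N,q)$ satisfies both assumptions with high probability whenever $Nq\geq2\ell^{150}$. We have not tried to optimize any exponent. In informal terms, our result is the following.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:degree} and \ref{ass:graph}, start \eqref{eq:model} from $N/\gamma$ uniformly assigned opinions. There is an absolute constant $\nu_0$ such that, as $N\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item for fixed $\nu<1$, the final community of a typical vertex has bounded size;
\item for $\nu\geq\nu_0$, all but a fraction $\nu^{-1/7}+o(1)$ of the vertices end in communities with more than $L^{1/3}$ members;
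\item for $\nu\geq\ell^5$, all vertices end with the same opinion.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:complete} gives the precise statement, for more general initial opinions. Parts (i) and (iii) establish the two predicted phases. Parts (i) and (ii) show that the phase of bounded communities ends when $1-\phi$ is of order $1/L$. We do not treat bounded mean degree, which is the case simulated in \cite{HN}, and for $\nu_0\leq\nu<\ell^5$ we do not prove that the large communities have linear size.

Section \ref{sec:prelim} contains the path-dependent representation of the network and a conservation law. In Section \ref{sec:expansion} we show that fast voting maintains a spectral gap. Section \ref{sec:stability} deals with slower voting, where we allow small pieces to break off and bound their total size. The theorem is proved in Section \ref{sec:proof}, and Section \ref{sec:special} discusses special cases and what remains open. Appendix \ref{app} states the martingale inequalities that we use.

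\medskip
\noindent\textbf{Notation.}
The letters $c,C$ denote positive absolute constants, $N$ is always large, and \emph{whp} means with probability tending to one as $N\to\infty$. We write $\cL$ for the generator of \eqref{eq:model}, $(\cF_t)$ for its filtration, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the Euclidean product and norm on $\mathbb{R}^N$. The Laplacian and the Dirichlet form of the network are
\[
\Lambda=\operatorname{diag}(k)-w,\qquad
Q(f)=\langle f,\Lambda f\rangle=\frac12\sum_{u,v}w(u,v)(f_u-f_v)^2 .
\]
The letter $A$ denotes both an opinion and its current class. The number $n(t)$ of nonempty classes is non-increasing. We put
\[
z_u=\frac1{|A_u|},\qquad d_u=\sum_{v\notin A_u}w(u,v),\qquad X_A=\sum_{u\in A}d_u=Q(\one_A).
\]
Vertex $u$ flips at rate $\nu d_u/k_u$. A class is \emph{frozen} if $X_A=0$, and from then on it never changes. Finally, $\Pi(u,v)=z_u\one_{\{\sigma_u=\sigma_v\}}$ is the orthogonal projection onto the functions that are constant on classes.

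\section{Preliminaries}\label{sec:prelim}

\subsection{The network along the opinion trajectories}

While all degrees are positive, each half-edge at $u$ is chosen for a rewiring at rate $1/k_u$. Hence, for all $u,v$, including $u=v$,
\begin{equation}\label{eq:w}
dw_t(u,v)=\Big[2\Pi_t(u,v)-\Big(\frac1{k_u}+\frac1{k_v}\Big)w_t(u,v)\Big]dt+dM_t(u,v),
\end{equation}
where $M$ is a martingale. If we set the degrees equal to one and drop $M$, the solution along the opinion trajectories is
\begin{equation}\label{eq:W}
W_t=e^{-2t}w_0+\int_0^t2e^{-2(t-s)}\Pi_s\,ds .
\end{equation}
Its diagonal entries are $y_u(t)=\int_0^t2e^{-2(t-s)}z_u(s)\,ds$. Define
\[
\zeta=\inf\{t:\ \max_u|k_u(t)-1|>\delta\ \text{ or }\ \|w_t-W_t\|>3\delta\}.
\]
Since $\|\Pi_s\|\leq1$ and $\Pi_s(u,v)\leq z_u(s)$, Assumption \ref{ass:graph} gives, for $t<\zeta$,
\begin{align}
Q_t(f)&\geq(e^{-2t}-5\delta)\|f-Jf\|^2&&\text{for all }f,\label{eq:earlygap}\\
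w_t(u,v)&\leq y_u(t)+4\delta&&\text{for all }u,v.\label{eq:mult}
\end{align}

\begin{lemma}[Path-dependent representation]\label{lem:flow}
Whp, $\|w_t-W_t\|\leq2\delta$ for all $t\leq\zeta\wedge N^4$.
\end{lemma}

\begin{proof}
By \eqref{eq:w},
\[
w_t-W_t=\int_0^te^{-2(t-s)}B_s\,ds+\int_0^te^{-2(t-s)}dM_s,
\qquad B(u,v)=\Big(2-\frac1{k_u}-\frac1{k_v}\Big)w(u,v).
\]
Before $\zeta$, the symmetric matrix $B$ has absolute row sums at most $3\delta$. So the first integral has norm at most $3\delta/2$.

A rewiring involves at most three vertices. The resulting jump $\Delta w$ has norm at most $4/L$, and $(\Delta w)^2$ is bounded by $16L^{-2}$ times the coordinate projection onto these vertices. Each vertex is involved at rate at most $4L$. Thus the predictable quadratic variation of $M$ grows at rate at most $64/L$ in norm. By Theorem \ref{thm:freedman}, whp $\|M_{s\wedge\zeta}-M_{j\wedge\zeta}\|\leq C\sqrt{\ell/L}$ for all integers $0\leq j\leq N^4$ and all $s\in[j,j+1]$. Integrating by parts on each unit interval, we bound the second integral by $C\sqrt{\ell/L}=o(\delta)$.
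\end{proof}

Summing \eqref{eq:w} over $v$, we find that $x_u=k_u-1$ satisfies
\begin{equation}\label{eq:k}
dx_u=\sum_v\frac{w(u,v)}{k_uk_v}(x_v-x_u)\,dt+d\widetilde M_u ,\qquad\widetilde M=M\one .
\end{equation}

\begin{lemma}[Regularity of the degrees]\label{lem:degree}
Whp, $\zeta>T:=L^{3/4}$.
\end{lemma}

\begin{proof}
Let $\lambda=\pm4\ell/\delta$ and $F=\sum_ue^{\lambda x_u}$. Before $\zeta$, each $x_u$ jumps by $\pm1/L$ at total rate at most $3L$. The first-order part of $\cL F$ is non-positive, by symmetrization in \eqref{eq:k}. Hence $\cL F\leq3\lambda^2F/L$. Moreover $F_0\leq N^2$ and $\lambda^2T/L\to0$. If some $|x_u|$ exceeds $\delta$, then $F\geq N^4$ for one of the two signs. We conclude by Lemmas \ref{lem:super} and \ref{lem:flow}.
\end{proof}

\subsection{A conserved mass and the loss of small classes}

Define the \emph{mass} of an opinion by
\[
m_A=\frac1{1+\nu}\sum_{u\in A}(1+\nu k_u),\qquad\text{so that}\quad\sum_Am_A=N .
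\]
Before $\zeta$ we have $|m_A-|A||\leq\delta|A|$. A flip into or out of $A$ then changes $m_A$ by an amount between $1/2$ and $2$, and a rewiring changes it by at most $1/L$. A conserved quantity of this type was observed for two opinions in \cite{TKSH}.

\begin{lemma}\label{lem:mass}
For each opinion $A$, the process $m_A$ is a martingale.
\end{lemma}

\begin{proof}
Let $b=\sum_{u\in A,\,v\notin A}w(u,v)(1/k_v-1/k_u)$, the sum being over adjacent pairs. Votes give $|A|$ the drift $\nu b$ and give $\sum_{u\in A}k_u$ no drift. Rewirings leave $|A|$ unchanged and give $\sum_{u\in A}k_u$ the drift $-b$.
\end{proof}

For $0<\theta\leq1$, put
\[
\Psi_\theta=\sum_A(1-e^{-\theta m_A}),\qquad\Gamma_\theta=\nu\theta^2\sum_AX_Ae^{-\theta m_A}.
\]
Note that $\Psi_\theta\leq\min(n,\theta N)$.

\begin{lemma}[Coarsening]\label{lem:coarse}
There is an absolute constant $c_*>0$ such that, before $\zeta$,
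\begin{equation}\label{eq:psi}
\cL\Psi_\theta\leq-c\,\Gamma_\theta,\qquad\cL e^{c_*\Psi_\theta}\leq-c\,\Gamma_\theta\,e^{c_*\Psi_\theta}.
\end{equation}
Moreover, if $t\leq1$ and $\nu t\leq\ell^5$, then
\begin{equation}\label{eq:n}
\PP\Big(t<\zeta,\ n(t)>\frac{CN}{1+\nu t}\Big)\leq N^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_A$ be the sum, over all moves, of the rate times $(\Delta m_A)^2$, and let $\Gamma'=\theta^2\sum_Av_Ae^{-\theta m_A}$. Flips out of $A$ give $v_A\geq c\nu X_A$, so $\Gamma'\geq c\Gamma_\theta$. Lemma \ref{lem:mass} and the bound $|\theta\Delta m_A|\leq2$ give $\cL\Psi_\theta\leq-c\Gamma'$. Each move changes at most two masses. Hence the jumps of $\Psi_\theta$ are bounded, and the sum of the rates times their squares is at most $C\Gamma'$. This proves \eqref{eq:psi} for small $c_*$.

For \eqref{eq:n}, let $\theta(s)=(1+c_1\nu(t-s))^{-1}$, so that $\theta'=c_1\nu\theta^2$. By \eqref{eq:earlygap}, $X_A\geq c\,m_A$ when $s\leq1$ and $|A|\leq N/2$. If $c_1$ is small, these classes therefore make a non-positive contribution to the drift of $\Psi_{\theta(s)}(s)$. There is at most one larger class at a time, and the total contribution of such classes is at most $\int Ne^{-\theta N/3}d\theta\leq3$. The martingale part, stopped at $\zeta$, has variance at most $CN(1+\nu t)$. Since $n(t)\leq3\Psi_1(t)$ and $\Psi_{\theta(0)}(0)\leq\theta(0)N$, Chebyshev's inequality gives the claim.
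\end{proof}

\section{Propagation of expansion}\label{sec:expansion}

In this section $\nu\geq\ell^5$. Let $\zeta'$ be the minimum of $\zeta$ and the first time at which the inequality
\begin{equation}\label{eq:gap}
Q_t(f)\geq\tfrac18\|f-Jf\|^2\quad\text{for all }f
\end{equation}
fails. By \eqref{eq:W}, to maintain this gap we need a time average of the projections $\Pi_s$ to contract the functions of mean zero. A single projection onto several classes does not do this, but its conditional expectation does. The proof uses the duality between voter models and coalescing random walks \cite{HL}.

\begin{lemma}\label{lem:doeblin}
Let $h=20\ell/\nu$ and $t\geq0$. On the event $\{t<\zeta',\ n(t)\leq N\ell^{-4}\}$, every entry of $\E[\Pi_{t+h}\mid\cF_t]$ is at least $1/(4N)$. Consequently, on this event,
\[
\langle f,\E[\Pi_{t+h}\mid\cF_t]f\rangle\leq\tfrac34\|f\|^2\quad\text{whenever }Jf=0 .
\]
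\end{lemma}

\begin{proof}
All probabilities are conditional on $\cF_t$.

\step{1}{A static subgraph.}
While all $k_u\geq2/3$, each edge is moved at rate at most $3$. By thinning, we may assume that during this period an edge moves only when its own independent Poisson clock of rate $3$ rings. Let $G^-$ consist of the edges whose clock does not ring in $[t,t+h]$. Half-edges arrive at a given vertex at rate at most $L$, and $h\leq20\ell^{-4}$. By Chernoff's bound, outside an event of probability $N^{-10}$, each vertex has at most $\ell^{-2}L$ half-edges outside $G^-$ at time $t$, and receives at most $\ell^{-2}L$ new ones during the window. In that case $|k_u-1|\leq2\ell^{-2}$ throughout the window, and the Dirichlet form of $G^-$ satisfies \eqref{eq:gap} with constant $1/8-2\ell^{-2}$.

Condition on such a graph $G^-$. While the degree bounds hold, we can realize a vote of $u$ as follows. Each half-edge of $G^-$ at $u$ is selected with probability $1/(L(1+2\ell^{-2}))$. With the remaining probability, which is at most $4\ell^{-2}$, the vote is called \emph{defective}, and a half-edge is drawn from the residual law. Given $G^-$, the non-defective votes and the times of the defective votes form independent Poisson processes.

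\step{2}{Lineages.}
Trace the opinion of $u$ backwards from time $t+h$ through the non-defective votes, and kill the lineage when it meets a defective vote. This is a symmetric random walk on $G^-$ with spectral gap at least $\nu/10$, killed at rate at most $4\nu\ell^{-2}$. Without killing, its transition probabilities at time $h$ are within $N^{-2}$ of $1/N$. Given its path, it survives with probability at least $e^{-80/\ell}$. For a class $A$ at time $t$, the lineage therefore survives and ends in $A$ with probability at least $(1-o(1))|A|/N$.

The lineages of $u$ and $v$ are independent until they meet, and coincide afterwards. If the chance of success from the meeting point is $q$, then both succeed with probability $q$, whereas independent lineages would both succeed with probability $q^2\leq q$. Hence
\begin{equation}\label{eq:two}
\PP(u,v\in A(t+h))\geq(1-o(1))\frac{|A|^2}{N^2}-N^{-10}.
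\end{equation}

\step{3}{Class sizes.}
Suppose that $|A|\geq\ell^3$ at time $t$. Until the class doubles or the degree bounds fail, the predictable quadratic variation of $m_A$ in the window is at most $C\nu h|A|\leq C\ell|A|$. By Theorem \ref{thm:freedman}, $\PP(|A(t+h)|>2|A|)\leq2N^{-10}$. The classes with fewer than $\ell^3$ members contain at most $N/\ell$ vertices. Together with \eqref{eq:two}, this gives
\[
\E\,\Pi_{t+h}(u,v)\geq(1-o(1))\sum_{|A|\geq\ell^3}\frac{|A|^2}{N^2}\cdot\frac1{2|A|}\geq\frac1{4N}.
\]
Thus $\E\,\Pi_{t+h}-J/4$ is a symmetric matrix with non-negative entries and row sums $3/4$, which proves the last assertion.
\end{proof}

\begin{proposition}[Propagation of expansion]\label{prop:gap}
If $\nu\geq\ell^5$, then whp $\zeta'>T_*:=N^4/\nu$.
\end{proposition}

\begin{proof}
We show that, whp, all the conditions defining $\zeta'$ still hold at time $\zeta'\wedge T_*$. For the condition on $w-W$, this is Lemma \ref{lem:flow}.

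\step{1}{The degrees.}
Write \eqref{eq:k} as $dx=-\widetilde\Lambda_tx\,dt+d\widetilde M$. Before $\zeta'$, the matrix $\widetilde\Lambda_t$ is a symmetric Laplacian with gap at least $1/10$. The propagator $P_{t,s}$ of $-\widetilde\Lambda$ is thus doubly stochastic, and it contracts vectors of mean zero by $e^{-(t-s)/10}$. Pathwise,
\[
x(t)=P_{t,s}x(s)+\widetilde M_t-\widetilde M_s-\int_s^tP_{t,r}\widetilde\Lambda_r(\widetilde M_r-\widetilde M_s)\,dr .
\]
Take $s=\max(0,t-10\ell)$. The first term has sup norm at most $\delta/4$: for $s=0$ by Assumption \ref{ass:graph}, and for $s>0$ because $\sum_ux_u=0$. Apply Theorem \ref{thm:freedman} to each coordinate of $\widetilde M$ and take a union bound. Whp, the other terms have sup norm at most $C\ell^2/\sqrt L=o(\delta)$ for all $t\leq\zeta'\wedge T_*$.

\step{2}{The gap.}
Let $t_1=\ell^{9/2}/\nu=o(1)$. By \eqref{eq:n}, whp either $\zeta\leq t_1$ or $n(t_1)\leq N\ell^{-4}$. Put $\Delta_s=\Pi_s-\E[\Pi_s\mid\cF_{s-h}]$ and, for $t\geq t_1+h$,
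\[
Y_t=\int_{t_1+h}^t2e^{-2(t-s)}\Delta_s\,ds=\frac1h\int_0^hY_{t,r}\,dr,\qquad
Y_{t,r}=\sum_j2he^{-2(t-s_j)}\Delta_{s_j},
\]
where the sum runs over the times $s_j=t_1+r+jh\leq t$ with $j\geq1$. Each $Y_{t,r}$ is a sum of martingale differences of norm at most $2h$, whose squared norms add up to at most $2h$. Also $\|Y_{t,r}\|\leq2$. Theorem \ref{thm:freedman} gives $\PP(\|Y_{t,r}\|>1/100)\leq2Ne^{-c/h}$. By Markov's inequality in $r$, it follows that $\PP(\|Y_t\|>1/50)\leq N^{-10}$. We take a union bound over the multiples of $h$ up to $T_*$, and note that $Y$ changes by $O(h)$ between two of them.

The times $s\leq t_1+h$ carry weight $o(1)$ in the integral in \eqref{eq:W}. Lemma \ref{lem:doeblin} now shows that, whp,
\[
\langle f,W_tf\rangle\leq\Big(\frac34+\frac1{50}+o(1)\Big)\|f\|^2\qquad\text{for all }t\leq\zeta'\wedge T_*\text{ and all $f$ with }Jf=0 .
\]
By Step 1 and Lemma \ref{lem:flow}, inequality \eqref{eq:gap} holds at time $\zeta'\wedge T_*$ with $1/5$ in place of $1/8$.
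\end{proof}

\section{Stability against fragmentation}\label{sec:stability}

In this section $\nu_0\leq\nu\leq\ell^5$, where $\nu_0$ is a large absolute constant, and
\[
\kappa=\nu^{-2/3},\qquad t_0=\tfrac1{12}\log\nu\geq1 .
\]
The choice of $\kappa$ makes $\nu\kappa$ large and $\nu\kappa^2$ small. Note that $\delta\leq\kappa$ and $L\kappa\to\infty$.

\begin{proposition}[Stability estimate]\label{prop:stability}
Whp the following holds at every time $t\in[t_0,\zeta)$. If $B$ is a union of classes with $|B|\leq N/2$, and no edge leaves $B$, then $|B|\leq CN\nu^{-1/6}\log\nu$.
\end{proposition}

\subsection{An Ising model on the opinions}

A \emph{coloring} $\eps$ assigns a sign $\eps_A$ to each of the $n(1)$ opinions present at time $1$. At any later time it defines a vector with entries $\eps_u=\eps_{A_u}$. The matrix $R=\kappa(\Lambda+\kappa)^{-1}$ is symmetric, stochastic and positive definite. Put $f=R\eps$ and $\bar f=\Pi f$, so that $|f_u|\leq1$, and define
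\begin{equation}\label{eq:E}
E=\min_g\big[Q(g)+\kappa\|g-\eps\|^2\big]=\kappa\big(N-\langle\eps,R\eps\rangle\big)=\kappa\sum_A|A|(1-\eps_A\bar f_A).
\end{equation}
The minimum is attained at $g=f$. We also need
\[
V=\|\eps-J\eps\|^2,\qquad I=\|f-\bar f\|^2,\qquad D=\sum_{u,v}w(u,v)\one_{\{\eps_u\neq\eps_v\}} .
\]
Let $\eta\in(0,1)$ be an absolute constant to be fixed below, let $a=\eta/32$, and set
\[
H(\eps)=a\kappa V-E,\qquad Z=\sum_\eps e^{H(\eps)} .
\]
The energy $H$ is large when both colors are widespread and weakly connected to each other. We write $\langle\cdot\rangle_Z$ for the average over colorings with weights $e^H/Z$. We will show that $Z$ can grow on average only through the two quantities
\[
\cS=\sum_{A\neq\emptyset}\frac{X_A}{|A|}e^{-a\kappa|A|},\qquad\cY=\sum_ud_uy_u\one_{\{y_u>2\kappa\}} .
\]
The first measures the activity of small classes. The second measures the activity of vertices that have recently belonged to small classes.

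\begin{lemma}[Drift for one coloring]\label{lem:drift}
There is an absolute constant $C_1\geq1$, independent of $\eta$, such that before $\zeta$, for every coloring,
\[
e^{-H}\cL e^H\leq-\nu\kappa E-I+C_1\nu\kappa\,(\kappa D+\cY).
\]
\end{lemma}

\begin{proof}
\step{1}{Votes.}
Let $d_u^\eps=\sum_vw(u,v)\one_{\{\eps_u\neq\eps_v\}}\leq d_u$ and $S=\sum_u\eps_u$. The color of $u$ changes at rate $\nu d^\eps_u/k_u$, and then
\[
\Delta E=4\kappa\eps_uf_u-4\kappa R(u,u),\qquad\Delta V=\frac{4\eps_uS-4}N .
\]
In particular $e^{\Delta H}-1\leq\Delta H+C\kappa^2$. Since $2d_u^\eps\eps_u=(\Lambda\eps)_u$ and $\Lambda f=\kappa(\eps-f)$,
\[
\sum_ud_u^\eps\eps_u=0,\qquad\sum_ud_u^\eps\eps_uf_u=\tfrac12\langle\eps,\Lambda f\rangle=\tfrac12E .
\]
The votes therefore contribute at most
\[
-2\nu\kappa E+4\nu\kappa\sum_ud_u^\eps R(u,u)+C\nu\kappa(\delta+\kappa)D .
\]
The columns of $R$ sum to one, so by \eqref{eq:mult}
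\[
(k_u+\kappa)R(u,u)=\kappa+\sum_vw(u,v)R(v,u)\leq\kappa+y_u+4\delta .
\]
Hence the contribution of the votes is at most $-2\nu\kappa E+C\nu\kappa(\kappa D+\cY)$.

\step{2}{Rewirings.}
The move that replaces an edge $uv$ by $uv'$, made by $u$, has rate $Lw(u,v)\Pi(u,v')/k_u$ and does not change $V$. Put $\alpha=(f_u-f_{v'})^2$ and $\beta=(f_u-f_v)^2$. Expand the new quadratic functional in \eqref{eq:E} around $f$. Its second-order part is at least $\kappa\|g-f\|^2$, so
\[
\Delta E\geq\frac{\alpha-\beta}L-\frac{\|(\Delta\Lambda)f\|^2}\kappa\geq\frac{\alpha-\beta}L-\frac{4(\alpha+\beta)}{\kappa L^2}.
\]
As $L\kappa\to\infty$, we get $e^{-\Delta E}-1\leq(2\beta-\alpha/2)/L$. Now $\sum_{u,v'}\Pi(u,v')(f_u-f_{v'})^2=2I$ and $Q(f)\leq E$. The rewirings thus contribute at most $5E-I$. Since $\nu\kappa\geq5$, the lemma follows.
\end{proof}

The term containing $D$ cannot be absorbed for every coloring. It can be absorbed on average, by a version of the argument of Peierls \cite{P}.

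\begin{lemma}[Peierls estimate]\label{lem:peierls}
Before $\zeta$,
\[
\kappa\langle D\rangle_Z\leq8\eta\langle E\rangle_Z+C_\eta\,\kappa\langle E+I\rangle_Z+C_\eta\,\cS ,
\]
where $C_\eta$ depends only on $\eta$.
\end{lemma}

\begin{proof}
Call a nonempty class \emph{active} if $X_A\geq\eta|A|$. Given $\eps$, call it \emph{unsettled} if $\eps_A\bar f_A<a$. Let $U=U(\eps)$ be the union of the classes that are both active and unsettled.

\step{1}{Reduction to $U$.}
If $\eps_u\neq\eps_v$ and neither class is unsettled, then $|\bar f_u-\bar f_v|\geq2a$. Such pairs contribute at most $Q(\bar f)/(2a^2)\leq C_\eta(E+I)$ to $D$. By \eqref{eq:E}, the unsettled classes contain at most $2E/\kappa$ vertices. We treat the active and the inactive ones separately, and use $X_A\leq2|A|$ for the former. This gives
\begin{equation}\label{eq:D}
D\leq C_\eta(E+I)+4\eta E/\kappa+4|U| .
\end{equation}

\step{2}{Recoloring $U$.}
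Let $\eps^\pm$ agree with $\eps$ outside $U$ and be equal to $\pm1$ on $U$. Since $R$ is positive definite,
\[
G:=\tfrac12\sum_\pm\langle\eps^\pm,R\eps^\pm\rangle-\langle\eps,R\eps\rangle
\geq\langle\one_U,R\one_U\rangle-2\sum_{u\in U}\eps_u\bar f_u .
\]
On $U$ we have $\eps_u\bar f_u\leq2a-|\bar f_u|$. Next, $R^{-1}=\mathrm{Id}+\Lambda/\kappa$ gives, for every $g$,
\[
\langle\one_U,R\one_U\rangle\geq2\langle\one_U,g\rangle-\|g\|^2-Q(g)/\kappa .
\]
Take $g=\eta(1-|f|)$. Then $\|g\|^2+Q(g)/\kappa\leq\eta^2E/\kappa$, and
\[
\sum_{u\in U}|f_u|\leq\sum_{u\in U}|\bar f_u|+\sqrt{|U|I}\leq\sum_{u\in U}|\bar f_u|+\tfrac14|U|+I .
\]
Altogether, $G\geq(3\eta/2-4a)|U|-2\eta I-\eta^2E/\kappa$. Recoloring $U$ changes $V$ by at most $4|U|$. Since $9a\leq\eta/2$, one of $\eps^+,\eps^-$, which we call $\eps'$, satisfies
\begin{equation}\label{eq:gain}
H(\eps')-H(\eps)-a\kappa|U|\geq\eta\kappa|U|-2\eta\kappa I-\eta^2E .
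\end{equation}

\step{3}{Counting.}
The coloring $\eps$ is determined by $\eps'$, by the set of active classes that make up $U$, and by their signs. Hence
\[
\sum_\eps e^{H(\eps')-a\kappa|U(\eps)|}\leq Z\prod_{A\text{ active}}\big(1+2e^{-a\kappa|A|}\big)\leq Ze^{2\cS/\eta}.
\]
By Jensen's inequality, the average $\langle\cdot\rangle_Z$ of the left side of \eqref{eq:gain} is at most $2\cS/\eta$. Therefore
\[
\kappa\langle|U|\rangle_Z\leq\eta\langle E\rangle_Z+2\kappa\langle I\rangle_Z+2\cS/\eta^2 ,
\]
and we conclude by \eqref{eq:D}.
\end{proof}

We now fix $\eta=1/(16C_1)$. Since $\nu\kappa^2=\nu^{-1/3}$, Lemmas \ref{lem:drift} and \ref{lem:peierls} show that, if $\nu_0$ is large,
\begin{equation}\label{eq:Z}
\cL Z\leq C\nu\kappa\,(\cS+\cY)\,Z\qquad\text{before }\zeta .
\end{equation}

\subsection{The total cost of small classes}

An opinion that stays small and active soon dies, and it can die only once. This makes the error terms in \eqref{eq:Z} integrable in time.

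\begin{lemma}\label{lem:small}
Whp,
\[
\nu\int_1^\zeta\cS\,dt\leq CN\nu^{-1/3},\qquad\nu\int_{t_0}^\zeta\cY\,dt\leq CN\nu^{-1/6}\log\nu .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:degree}, we may assume that $\zeta>t_0$. We apply \eqref{eq:n} at the times $2^{-j}\geq1/\nu$ and use that $n$ is non-increasing. Whp,
\begin{equation}\label{eq:nint}
n(1)\leq\frac{CN}\nu,\qquad\int_0^1n(t)\,dt\leq\frac{CN\log\nu}\nu .
\end{equation}

\step{1}{The term $\cS$.}
Let $\theta_j=2^{j-1}a\kappa$, for those $j\geq0$ with $\theta_j\leq1$. By \eqref{eq:psi} and Lemma \ref{lem:super}, whp
\[
\int_1^\zeta\Gamma_{\theta_j}\,dt\leq C(n(1)+\ell)\leq CN/\nu\qquad\text{for all }j .
\]
For $m\geq1/2$ we have $\sum_j\theta_je^{-\theta_jm}\geq c\,e^{-\theta_0m}/m$. Indeed, if $\theta_0m\geq1$ we use the term $j=0$, and otherwise a term with $\theta_jm\in[1/4,1]$. Since $m_A\leq2|A|$, it follows that $\nu\cS\leq C\sum_j\Gamma_{\theta_j}/\theta_j$. Thus $\nu\int_1^\zeta\cS\,dt\leq CN/(\nu\kappa)$, which is the first claim. Note also that
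\begin{equation}\label{eq:dz}
\sum_ud_uz_u\one_{\{z_u>\kappa\}}\leq C\cS .
\end{equation}

\step{2}{Reduction of $\cY$ to the growth of $y$.}
Recall that $y_u'=2(z_u-y_u)$, and suppose that $y_u>2\kappa$. If $z_u\geq y_u/2$, then $z_u>\kappa$ and $d_uy_u\leq2d_uz_u$. Otherwise $d_uy_u\leq2y_u\leq-2y_u'$. The total decrease of $(y_u-2\kappa)_+$ is at most its initial value plus its total increase. Hence
\begin{equation}\label{eq:Y}
\int_{t_0}^\zeta\cY\,dt\leq C\int_{t_0}^\zeta\cS\,dt+2\sum_u(y_u(t_0)-2\kappa)_++2\sum_u\int_{t_0}^\zeta(y_u')_+\one_{\{y_u>2\kappa\}}\,dt .
\end{equation}

\step{3}{The total increase.}
Suppose that $z_u>y_u>2\kappa$. Summing \eqref{eq:mult} over $v\in A_u$ gives $d_u\geq1-\delta-(y_u+4\delta)/z_u$, so that $z_u-y_u\leq d_uz_u+5\delta$. Thus either $z_u-y_u\leq2d_uz_u$ or $z_u-y_u\leq10\delta$. By \eqref{eq:dz}, the first case contributes at most $C\int_{t_0}^\zeta\cS\,dt$ to the last sum in \eqref{eq:Y}.

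In the second case, $y_u$ increases by at most $10\delta$ on each interval on which $z_u$ is constant. Let $F$ be the number of flips up to $\zeta$ into or out of a class with at most $1/\kappa$ members. Only these flips can start an interval with $z_u>2\kappa$, and each does so for at most $1/\kappa$ vertices. By \eqref{eq:psi},
\[
\E F\leq C\kappa^{-2}\,\E\int_0^\zeta\Gamma_\kappa\,dt\leq CN/\kappa .
\]
The second case thus contributes at most $10\delta(N+F/\kappa)$, whose mean is at most $C\delta N\kappa^{-2}=o(N\nu^{-4/3})$. By Step 1 and Markov's inequality, the last sum in \eqref{eq:Y} is whp at most $CN\nu^{-4/3}$.

\step{4}{The initial value.}
Let $n_\kappa(t)$ be the number of nonempty classes with fewer than $1/(2\kappa)$ members. The definition of $y_u$ gives
\[
\sum_u(y_u(t_0)-2\kappa)_+\leq\int_0^{t_0}2e^{-2(t_0-t)}n_\kappa(t)\,dt .
\]
On $[0,1]$ we use $n_\kappa\leq n$ and \eqref{eq:nint}. On $[1,t_0]$, inequality \eqref{eq:earlygap} gives $n_\kappa\leq Ce^{2t_0}\cS$. Since $e^{2t_0}=\nu^{1/6}$, the integral is at most
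\[
C\nu^{-1/6}\,\frac{N\log\nu}\nu+C\nu^{1/6}N\nu^{-4/3}\leq CN\nu^{-7/6}\log\nu .
\]
Inserting these bounds in \eqref{eq:Y} proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
At time $t_0$, the spectral gap is at least $\nu^{-1/6}/2\geq\kappa$, by \eqref{eq:earlygap}. Hence $E\geq\kappa V/2$ and $H\leq0$ for every coloring, so $Z_{t_0}\leq2^{n(1)}$. We now combine \eqref{eq:Z}, \eqref{eq:nint} and Lemmas \ref{lem:small} and \ref{lem:super}. Whp, for all $t\in[t_0,\zeta)$,
\[
\max_\eps H_t(\eps)\leq\log Z_t\leq n(1)+\ell+C\nu\kappa\int_{t_0}^\zeta(\cS+\cY)\,ds\leq C\kappa N\nu^{-1/6}\log\nu .
\]
Given $B$ as in the statement, color it $-1$ and its complement $+1$. Then $E=0$ and $V=4|B|(1-|B|/N)\geq2|B|$. So $H\geq2a\kappa|B|$, and the claim follows.
\end{proof}

\section{Proof of main Theorem \ref{thm:main}}\label{sec:proof}

The precise form of Theorem \ref{thm:main} is as follows. The parameters $L$ and $\nu$ may depend on $N$, and $\rho_N(K)$ denotes the fraction of vertices whose final community has more than $K$ members.

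\begin{theorem}\label{thm:complete}
There is an absolute constant $\nu_0$ such that the following holds under Assumptions \ref{ass:degree} and \ref{ass:graph}.
\begin{enumerate}[label=(\roman*)]
\item If $\limsup_N\nu<1$ and the initial classes satisfy $\E\sum_A|A|^2=O(N)$, then\[
\lim_{K\to\infty}\limsup_{N\to\infty}\E\,\rho_N(K)=0 .
\]
In particular, the largest final community has size $o(N)$ in probability.
\item If $\nu_0\leq\nu\leq\ell^5$, then for any initial opinions, whp
\[
\rho_N(L^{1/3})\geq1-\nu^{-1/7}-o(1).
\]
\item If $\nu\geq\ell^5$, then for any initial opinions, whp there is only one final community.
\end{enumerate}
\end{theorem}

For the initial opinions of \cite{HN} we have $\E\sum_A|A|^2\leq(1+\gamma)N$, so Theorem \ref{thm:main} follows.

\begin{proof}
\step{1}{Proof of (i).}
As in \cite{BS}, we follow the number of discordant edges. Let $X=\sum_ud_u$. A flip of $u$ increases $X$ by at most $2k_u$, and the rewiring of a discordant edge decreases it by $2/L$. So, before $\zeta$,
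\[
\cL X\leq-2\Big(\frac1{1+\delta}-\nu\Big)X\leq-(1-\nu)X .
\]
We have $X_0\leq N$, and $X\geq2/L$ before $\tau$. By Lemma \ref{lem:degree}, whp $\tau\leq3\ell/(1-\nu)<\zeta$. Moreover, the number $F_t$ of flips in $[t,\zeta)$ has mean at most $2Ne^{-(1-\nu)t}/(1-\nu)$.

Before $\zeta$, a class $A$ gains members at rate at most $4|A|$. Hence $\E[\one_{\{t<\zeta\}}\sum_A|A(t)|^2]\leq e^{12t}\,\E\sum_A|A(0)|^2$. A final community with more than $2K$ members either had more than $K$ members at time $t$, or gained half of its members later. Therefore, on $\{\max(t,\tau)<\zeta\}$,
\[
N\rho_N(2K)\leq\frac1K\sum_A|A(t)|^2+2F_t .
\]
We take expectations and let $N$, then $K$, then $t$ tend to infinity.

\step{2}{Proof of (ii).}
Recall that $T=L^{3/4}$ and that whp $T<\zeta$. A final community with at most $L^{1/3}$ members is either frozen at time $T$ or not.

Apply Proposition \ref{prop:stability} at time $T$ to the frozen classes with at most $L^{1/3}$ members. If they had more than $N/4$ members in total, some union of them would have size in $[N/4,N/2]$, which is impossible for large $\nu_0$. So their total size is at most $CN\nu^{-1/6}\log\nu\leq N\nu^{-1/7}$.

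It remains to show that the number of classes that are not frozen at time $T$ is $o(NL^{-1/3})$ in probability. As long as no vertex joins or leaves $A$, no boundary edge of $A$ is created, and before $\zeta$ each existing one is removed at rate at least $1$. Divide $[0,T]$ into intervals of length $10\ell$, and take a union bound over opinions, edges and intervals. Whp, each class that is not frozen at time $T$ has been involved in at least $j=\lfloor T/(10\ell)\rfloor$ flips.

Stop the martingale $m_A$ at $\zeta$ or when it reaches $\sqrt j$, assuming $m_A(0)<\sqrt j$. It reaches $\sqrt j$ with probability at most $m_A(0)/\sqrt j$. Each flip involving $A$ adds at least $1/4$ to its quadratic variation, so the mean number of such flips up to the stopping time is at most $4(\sqrt j+2)m_A(0)$. Hence $A$ is involved in $j$ flips before $\zeta$ with probability at most $Cm_A(0)/\sqrt j$. This bound is trivial when $m_A(0)\geq\sqrt j$. Summing over $A$, the mean number of such classes is at most $CN/\sqrt j=o(NL^{-1/3})$.

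\step{3}{Proof of (iii).}
Before $\tau\wedge\zeta$, flips occur at total rate at least $\nu/L$. By Lemma \ref{lem:mass}, the process $\sum_Am_A^2$ then has drift at least $c\nu/L$, and it is bounded by $N^2$. Thus
\[
\E[\tau\wedge\zeta]\leq CN^2L/\nu=o(T_*).
\]
By Proposition \ref{prop:gap}, whp $\tau\leq T_*<\zeta'$. In that case the network is connected at time $\tau$, by \eqref{eq:gap}. Since no edge is discordant at that time, only one opinion is left.
\end{proof}

\section{Special cases and open questions}\label{sec:special}

\subsection{Special cases}\leavevmode

\topic{Fixed rewiring probability.}
If $\phi\in(0,1)$ is fixed, then $\nu=L(1-\phi)/\phi\geq\ell^5$, and whp the final state is unanimous. The same is true whenever $1-\phi\geq\ell^5/L$. On the other hand, typical communities stay bounded if $1-\phi\leq\beta/L$ with $\beta<1$ fixed. This covers dense graphs and all the thick graphs with $L=N^a$, $0<a<1$.

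\topic{The winning opinion.}
In case (iii), Lemma \ref{lem:mass} gives $\PP(A\text{ takes all vertices})\leq m_A(0)/N$. The right sides add up to one, and the left sides add up to $1-o(1)$. So the law of the winner is within $o(1)$, in total variation, of the initial distribution of opinions.

\subsection{Open questions}\leavevmode

\topic{Linear communities for constant $\nu$.}
Proposition \ref{prop:stability} holds up to time $\zeta$, however large this is. Hence, in case (ii), whp either $\zeta\leq\tau$ or some final community has at least $(1-\nu^{-1/7})N$ members. We expect the second alternative but have not proved it. The obstacle is that \eqref{eq:k} only diffuses the degrees. Without a spectral gap, we can control them up to time $T$ but not up to time $\tau$.

\topic{Bounded degree and sharpness.}
Our estimates use that all degrees are close to $L$, which fails when $L$ is bounded. We also do not know whether the phase of bounded communities ends at a single critical value of $\nu$, since the model has no evident monotonicity.

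\appendix
\section{Martingale inequalities}\label{app}

The first inequality is the matrix form of Freedman's inequality. It is proved in \cite{T} in discrete time. For compensated jump processes of a finite Markov chain it follows by discretizing time; see also \cite{BGM}.

\begin{theorem}\label{thm:freedman}
Let $M$ be a martingale of symmetric $p\times p$ matrices with $M_0=0$. Suppose that its jumps have norm at most $b$, and that its predictable quadratic variation at time $t$ has norm at most $v$. Then, for all $r>0$,
\[
\PP\Big(\sup_{s\leq t}\|M_s\|\geq r\Big)\leq2p\exp\Big(-\frac{c\,r^2}{v+br}\Big).
\]
\end{theorem}

\begin{lemma}\label{lem:super}
Let $F$ be a positive function of the state, and let $g$ be a bounded adapted process. Suppose that $\cL F\leq gF$ between a deterministic time $s$ and a stopping time $\zeta$. Then, conditionally on $\cF_s$, with probability at least $1-1/N$,
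\[
\log F_t\leq\log F_s+\ell+\int_s^tg_r\,dr\qquad\text{for all finite }t\in[s,\zeta].
\]
\end{lemma}

\begin{proof}
The process $F_t\exp(-\int_s^tg_r\,dr)$, stopped at $\zeta$, is a non-negative supermartingale. Apply the maximal inequality.
\end{proof}

\end{document}
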